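\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\opA}{\mathbb A}
\newcommand{\XX}{\mathbb X(\Sigma)}
\newcommand{\Xo}{\mathbf X_0(\Sigma)}
\newcommand{\rD}{\mathrm D}
\newcommand{\rN}{\mathrm N}
\newcommand{\tD}{\gamma_{\rD}}
\newcommand{\tN}{\gamma_{\rN}}
\newcommand{\tC}{\boldsymbol\gamma}
\newcommand{\gD}{g_{\rD}}
\newcommand{\gN}{g_{\rN}}
\newcommand{\hD}{h_{\rD}}
\newcommand{\hN}{h_{\rN}}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bq}{\mathbf q}
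\newcommand{\opN}{\mathcal N}
\newcommand{\opS}{\mathcal S}
\newcommand{\opD}{\mathcal D}
\newcommand{\opE}{\mathcal E}
\newcommand{\opC}{\mathsf C}
\newcommand{\CN}{C_{\mathcal N}(s)}
\newcommand{\Cst}{C_{\mathrm{ap}}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\DtN}{DtN}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the stability of skeleton integral equations
for Helmholtz transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"a{\ss}le, Hiptmair, and Sauter proved that Helmholtz transmission problems
with $L^\infty$ coefficients are equivalent to multi-trace and single-trace
equations on the skeleton, with wavenumber-explicit stability bounds. This note
derives their theorem, and the potential theory it needs, from one solution
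formula for an arbitrary Lipschitz partition. By Green's identity, the solution
operator is the transpose of the Cauchy trace of the Newton potential. For a
partition into two sets, this transpose is the definition of the layer
potentials. The proof needs no mixed formulation, no wavenumber-explicit trace
theorem, and no sign property of the Dirichlet-to-Neumann map. It gives an
explicit stability constant that does not depend on the number or the shapes of
the subdomains.
\end{abstract}

\section{Introduction}

A sound wave in a composite medium is reflected at every material interface and
refracted wherever the density or the wave speed varies. Boundary integral
methods describe such a wave by its Cauchy data on the interfaces alone. They are
traditionally derived from a fundamental solution, which is rarely known for a
heterogeneous medium. Gr\"a{\ss}le, Hiptmair, and Sauter~\cite{GHS}, building
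on~\cite{FHS}, replaced it by a variational solution operator and showed that the
resulting equations inherit the well-posedness of the differential equation. This
note gives a short proof of their main result~\cite[Thm.~5.1]{GHS}.

The model is posed on a Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, with
bounded (possibly empty) complement. Its boundary consists of a closed Dirichlet
part $\Gamma_\rD$ and the Neumann part
$\Gamma_\rN=\partial\Omega\setminus\Gamma_\rD$. A \emph{partition} of $\Omega$
consists of disjoint bounded Lipschitz sets
$\Omega_1,\dots,\Omega_J\subset\Omega$ and the unbounded Lipschitz set
$\Omega_0=\Omega\setminus\bigcup_{j=1}^J\overline{\Omega_j}$. The boundaries
$\Gamma_j=\partial\Omega_j$ form the \emph{skeleton}
$\Sigma=\bigcup_{j=0}^J\Gamma_j\supset\partial\Omega$. With $r=|x|$, the wave
satisfies
\begin{subequations}\label{eq:Helm}
\begin{align}
 -\Div(\opA\nabla u)+s^2pu&=0&&\text{in }\Omega\setminus\Sigma,\label{eq:pde}\\
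 r^{(n-1)/2}(\partial_ru+su)&\to0&&\text{as }r\to\infty,
 \text{ uniformly in }x/r.\label{eq:rad}
\end{align}
\end{subequations}
The standing hypotheses are those of~\cite{GHS}.
\begin{enumerate}[label=\textbf{(C\arabic*)},ref=(C\arabic*),leftmargin=*]
\item\label{C1} The wavenumber $s\in\mathbb C\setminus\{0\}$ satisfies
$\Re s\ge0$.
\item\label{C2} The coefficients are measurable. Almost everywhere, $\opA$ is a
real symmetric matrix with eigenvalues in $[a_{\min},a_{\max}]$ and
$p\in[p_{\min},p_{\max}]$, where
$0<a_{\min},p_{\min}\le1\le a_{\max},p_{\max}<\infty$.
\item\label{C3} The ball $B_R=\{|x|<R\}$ contains $\Sigma$,
$\R^n\setminus\Omega$, and the supports of $\opA-\mathbb I$ and $p-1$.
\end{enumerate}
The transmission problem adds to~\eqref{eq:Helm} prescribed jumps across the
interfaces and boundary values on $\Gamma_\rD$ and $\Gamma_\rN$.
Theorem~\ref{thm:main} states that it is equivalent to a multi-trace and to a
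single-trace equation on $\Sigma$. All three problems are uniquely solvable, with
bounds explicit in $s$, as soon as the Helmholtz problem on $\Omega$ has at most
one solution.

\medskip\noindent
\textbf{Main results and literature review.}
The proof in~\cite{GHS} analyses the single layer potential, the double layer
potential, and the transmission problem one after the other. Its hardest part
concerns the double layer potential, which is defined by duality and is at first
only an $L^2$ function. Its regularity and jumps are obtained from an inf-sup
condition for a mixed first-order system~\cite[Lem.~4.4]{GHS}, prepared
by~\cite[Thm.~3.7 and Lem.~3.8]{GHS}. We keep the same operators and norms and
simplify the argument in three ways.
\begin{enumerate}[label=(\alph*)]
\item Only one problem is solved. The solution of the transmission problem on any
partition satisfies the duality identity~\eqref{eq:dual}. For a partition of
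$\R^n$ into two sets, this identity is the definition of the layer potentials.
Their regularity, their jump relations, and the representation formula are
therefore special cases of Theorem~\ref{thm:formula}, and the mixed system is not
needed.
\item Both stability bounds follow from one lifting of Dirichlet data, used once
as a trial function and once as a test function. This replaces the weighted trace
theory of~\cite{Gra} and makes the constant explicit.
\item A Caccioppoli-type estimate gives the Fredholm property. It replaces the
sign of the real part of the Dirichlet-to-Neumann (DtN) operator, whose proof
in~\cite{GS} requires an analysis of Bessel functions.
\end{enumerate}

The individual tools are known. Solving a transmission problem by lifting its
Dirichlet data is standard and appears, with the cut-off used below, in Steps~2--3
of the proof of~\cite[Thm.~5.1]{GHS}; compare also~\cite[Prop.~6.1]{Cla}.
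Lemma~\ref{lem:polar} is the familiar polarity of single-trace spaces,
see~\cite{CH} and~\cite[Prop.~4.1]{Cla}. Laliena and Sayas~\cite{LS} analyse layer
potentials as solutions of transmission problems. Barton~\cite[Sec.~4]{Bar}
defines the double layer potential by a lifting, and~\eqref{eq:formula} reduces to
that definition for two sets and $\gN=0$. Claret~\cite{Claret} constructs
variational potentials for $\Delta+k^2$ on extension domains with a DtN
truncation. The passage from Calder\'on identities to skeleton equations follows
von Petersdorff~\cite{vP}, as it does in~\cite{GHS}.

Both~\cite{FHS} and~\cite{GHS} discuss Barton's construction as an alternative to
their own definition. The point of this note is that Green's identity identifies
the two, so that the argument which solves the transmission problem already
contains the potential theory.

\medskip\noindent
\textbf{Outline and further contributions.}
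Section~\ref{sec:prelim} fixes the spaces and norms. Section~\ref{sec:helm} solves
the transmission problem on a general partition, and Section~\ref{sec:pot}
specialises the result to two sets. Section~\ref{sec:main} proves the main theorem
and shows that its low-frequency factors are optimal. We use without proof only
the standard trace theorems, Rellich's compactness theorem, the Lax--Milgram lemma
with the Fredholm alternative, and the classical facts on $-\Delta+s^2$ outside a
ball stated in Subsection~\ref{sub:trunc}.

\section{Preliminaries}\label{sec:prelim}

A Lipschitz set $\omega\subset\R^n$ is open, has a compact Lipschitz boundary, and
need not be connected. Functions are complex-valued and all pairings are bilinear.
The Dirichlet trace $\gamma_{\rD,\omega}:H^1(\omega)\to H^{1/2}(\partial\omega)$
and the outer normal trace
$\gamma_{\nu,\omega}:H(\omega,\Div)\to H^{-1/2}(\partial\omega)$ are surjective,
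depend only on the values near $\partial\omega$, and satisfy
\begin{equation}\label{eq:gauss}
 \pair{\gamma_{\nu,\omega}\bq}{\gamma_{\rD,\omega}v}_{\partial\omega}
 =\int_\omega(\bq\cdot\nabla v+v\Div\bq)\dx .
\end{equation}
If $\gamma_{\rD,\omega}v=0$, then $v$ extends by zero to a function in
$H^1(\R^n)$; see~\cite{GR,McL} for these facts. The Neumann trace is
$\gamma_{\rN,\omega}v\coloneqq\gamma_{\nu,\omega}(\opA\nabla v)$ and the Cauchy
trace is $\tC_\omega\coloneqq(\gamma_{\rD,\omega},\gamma_{\rN,\omega})$.
Functions in $H^1_{\Gamma_\rD}(\Omega)$ have zero trace on $\Gamma_\rD$. Fields
$\bq\in H_{\Gamma_\rN}(\Omega,\Div)$ have zero normal trace on $\Gamma_\rN$ in the
usual weak sense: $\gamma_{\nu,\Omega}\bq$ annihilates the traces of
$H^1_{\Gamma_\rD}(\Omega)$.

Given a partition, set $\Omega_R\coloneqq\Omega\cap B_R$,
$S_R\coloneqq\partial B_R$, and
\[
 V\coloneqq H^1_{\Gamma_\rD}(\Omega_R)\subset
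 H\coloneqq H^1(\Omega_R\setminus\Sigma),\qquad
 \|v\|_s^2\coloneqq\int_{\Omega_R\setminus\Sigma}
 \big(|\nabla v|^2+|s|^2|v|^2\big)\dx .
\]
The tuples of the traces on $\Gamma_j$ from within $\Omega_j$, $j=0,\dots,J$, are
denoted by $\tD v$, $\gamma_\nu\bq$, $\tN v$, and $\tC_\Sigma v$. They do not
include a trace on $S_R$. The multi-trace space and the single-trace space with
homogeneous boundary conditions are
\begin{align*}
 \XX&\coloneqq\prod_{j=0}^J\mathbf X(\Gamma_j)\quad\text{with}\quad
 \mathbf X(\Gamma_j)\coloneqq H^{1/2}(\Gamma_j)\times H^{-1/2}(\Gamma_j),\\
 \Xo&\coloneqq\big\{(\tD v,\gamma_\nu\bq):
 v\in H^1_{\Gamma_\rD}(\Omega),\ \bq\in H_{\Gamma_\rN}(\Omega,\Div)\big\}.
\end{align*}
Here we write $\bg=(\gD,\gN)$ for the Dirichlet and Neumann parts of $\bg\in\XX$.
Let $\pair{\bullet}{\bullet}_\Sigma$ be the sum of the pairings on
$\Gamma_0,\dots,\Gamma_J$ and define
\begin{gather*}
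 \|\gD\|_{1/2,s}\coloneqq\min_{v\in H,\ \tD v=\gD}\|v\|_s,\qquad
 \|\gN\|_{-1/2,s}\coloneqq\sup_{\hD\ne0}
 \frac{|\pair{\gN}{\hD}_\Sigma|}{\|\hD\|_{1/2,s}},\\
 \|\bg\|_{\XX,s}^2\coloneqq\|\gD\|_{1/2,s}^2+\|\gN\|_{-1/2,s}^2 .
\end{gather*}
Since $H$ is the orthogonal sum of the spaces $H^1(\Omega_j\cap B_R)$, this is the
product norm of~\cite[Sec.~5.1]{GHS}.

Let $\delta\coloneqq\dist(\Sigma,S_R)>0$ and
$\kappa\coloneqq1+(\delta|s|)^{-1}$. The cut-off function
$\chi\coloneqq\min\{1,\dist(\bullet,\R^n\setminus B_R)/\delta\}$ has
$|\nabla\chi|\le\delta^{-1}$, so every $v\in H$ satisfies
\begin{equation}\label{eq:cut}
 \tD(\chi v)=\tD v,\qquad(\chi v)|_{S_R}=0,\qquad
 \|\chi v\|_s\le\|v\|_s+\delta^{-1}\|v\|_{L^2(\Omega_R)}\le\kappa\|v\|_s .
\end{equation}

\begin{lemma}[single-trace space]\label{lem:polar}
Let $\bh\in\XX$ and $z\in H$ with $\tD z=\hD$. Then $\bh\in\Xo$ if and only if
$z\in V$ and $\pair{\hN}{\tD v}_\Sigma=0$ for all $v\in V$.
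\end{lemma}
\begin{proof}
Restriction and multiplication by $\chi$ show
$\tD H^1_{\Gamma_\rD}(\Omega)=\tD V$. Extension by zero shows $\ker\tD\subset V$,
so $\hD\in\tD V$ is equivalent to $z\in V$. By surjectivity, there are fields
$\bq\in H(\Omega\setminus\Sigma,\Div)$ with $\gamma_\nu\bq=\hN$. For each of
them,~\eqref{eq:gauss} gives
\[
 \pair{\hN}{\tD v}_\Sigma=\int_{\Omega\setminus\Sigma}
 (\bq\cdot\nabla v+v\Div\bq)\dx\qquad\text{for all }v\in H^1_{\Gamma_\rD}(\Omega).
\]
The integral vanishes for all $v\in C_c^\infty(\Omega)$ exactly when
$\bq\in H(\Omega,\Div)$, and it then equals
$\pair{\gamma_{\nu,\Omega}\bq}{\gamma_{\rD,\Omega}v}_{\partial\Omega}$. Hence it
vanishes for all $v\in H^1_{\Gamma_\rD}(\Omega)$ exactly when
$\bq\in H_{\Gamma_\rN}(\Omega,\Div)$.
\end{proof}

\section{Helmholtz problem on a partitioned domain}\label{sec:helm}

One symmetric bilinear form on the broken space $H$ describes both the Helmholtz
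problem and the transmission problem.

\subsection{The truncated problem}\label{sub:trunc}

We recall two classical facts from~\cite[Chap.~9]{McL}; see
also~\cite[Sec.~3]{GS} for statements under~\ref{C1}. First, every
$h\in H^{1/2}(S_R)$ is the trace of exactly one solution $\opE h$ of
$-\Delta e+s^2e=0$ in $\{|x|>R\}$ that is $H^1$ on bounded subsets and
satisfies~\eqref{eq:rad}. The map $\opE$ is bounded into $H^1(U)$ for
$U\coloneqq\{R<|x|<2R\}$. Second, the bounded operator
\[
 \DtN:H^{1/2}(S_R)\to H^{-1/2}(S_R),\qquad
 \DtN h\coloneqq(\partial_r\opE h)|_{S_R},
\]
is diagonal in a real orthonormal basis of spherical harmonics. It is therefore
symmetric with respect to $\pair{\bullet}{\bullet}_{S_R}$. We apply $\opE$ and
$\DtN$ to functions through their traces on $S_R$.

For $u\in H$ and a source $f\in L^2(\Omega_R)$, consider the equations
\begin{equation}\label{eq:trunc}
 -\Div(\opA\nabla u)+s^2pu=f\quad\text{in }\Omega_R\setminus\Sigma,\qquad
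 \partial_ru=\DtN u\quad\text{on }S_R .
\end{equation}
A solution of~\eqref{eq:Helm} equals $\opE u$ outside $B_R$ by uniqueness and so
satisfies~\eqref{eq:trunc} with $f=0$. Conversely, a solution of~\eqref{eq:trunc}
with $f=0$ has the same Cauchy data on $S_R$ as $\opE u$, and the two glue to a
solution of~\eqref{eq:Helm}. We identify these solutions from now on. The bounded
symmetric form associated with~\eqref{eq:trunc} is
\[
 \ell(u,v)\coloneqq\int_{\Omega_R\setminus\Sigma}
 (\opA\nabla u\cdot\nabla v+s^2puv)\dx-\pair{\DtN u}{v}_{S_R}
 \qquad\text{for }u,v\in H .
\]

\begin{lemma}[Green's identity]\label{lem:green}
A function $u\in H$ satisfies~\eqref{eq:trunc} if and only if
$\ell(u,v)=\int_{\Omega_R}fv\dx$ for all $v\in\ker\tD\subset V$. In this case,
\begin{equation}\label{eq:green}
 \ell(u,v)=\int_{\Omega_R}fv\dx+\pair{\tN u}{\tD v}_\Sigma
 \qquad\text{for all }v\in H .
\end{equation}
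\end{lemma}
\begin{proof}
Either condition contains the differential equation in the sense of
distributions. Thus~\eqref{eq:gauss} applies to $\opA\nabla u$ on each
$\Omega_j\cap B_R$ and yields~\eqref{eq:green} with the additional term
$\pair{\partial_ru-\DtN u}{v}_{S_R}$ on the right. Both claims follow because the
functions in $\ker\tD$ attain every trace on $S_R$ (multiply by $1-\chi$).
\end{proof}

\subsection{The Newton potential}

The uniqueness hypothesis~\cite[Ass.~3.2]{GHS} for the Helmholtz problem on
$\Omega$ reads as follows in weak form.

\begin{assumption}\label{ass:unique}
If $u\in V$ satisfies $\ell(u,v)=0$ for all $v\in V$, then $u=0$.
\end{assumption}

\begin{lemma}[Newton potential]\label{lem:newton}
Under Assumption~\ref{ass:unique}, each $F\in V'$ determines a unique
$\opN F\in V$ with $\ell(\opN F,v)=F(v)$ for all $v\in V$. The norm $\CN$ of
$\opN:V'\to V$ with respect to $\|\bullet\|_s$ and its dual norm is finite.
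\end{lemma}
\begin{proof}
Let $v\in V$, $e\coloneqq\opE v$, and $\eta\coloneqq2-|x|/R$. Testing
$-\Delta e+s^2e=0$ with $\eta^2\overline e$ on $U$ gives
\begin{align*}
 -\Re\pair{\DtN v}{\overline v}_{S_R}
 &=\int_U\big(|\nabla(\eta e)|^2-|\nabla\eta|^2|e|^2
   +\Re(s^2)\eta^2|e|^2\big)\dx\\
 &\ge-(R^{-2}+|s|^2)\|e\|_{L^2(U)}^2 .
\end{align*}
Hence there is a constant $C$, independent of $v$, with
\[
 \Re\ell(v,\overline v)\ge a_{\min}\|v\|_s^2
 -C\big(\|v\|_{L^2(\Omega_R)}^2+\|\opE v\|_{L^2(U)}^2\big).
\]
The map $v\mapsto(v,\opE v)$ is compact from $V$ to $L^2(\Omega_R)\times L^2(U)$
by Rellich's theorem. The sesquilinear form $\ell(u,\overline v)$ on $V$ is thus a
compact perturbation of a coercive form, and the Fredholm alternative applies.
\end{proof}

\subsection{The transmission problem for a general partition}

Given $\bg\in\XX$, the transmission problem seeks $u\in H$ such that
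\begin{equation}\label{eq:TP}
 u\text{ satisfies~\eqref{eq:trunc} with }f=0\qquad\text{and}\qquad
 \tC_\Sigma u-\bg\in\Xo .
\end{equation}
We regard $f\in L^2(\Omega_R)$ as the functional $v\mapsto\int_{\Omega_R}fv\dx$.
Then $\opN f$ satisfies~\eqref{eq:trunc} by Lemma~\ref{lem:green} and, in
particular, has Neumann traces.

\begin{theorem}[solution formula]\label{thm:formula}
Let $\bg\in\XX$ and $w\in H$ with $\tD w=\gD$. A function $u\in H$
solves~\eqref{eq:TP} if and only if
\begin{equation}\label{eq:weak}
 u-w\in V\qquad\text{and}\qquad
 \ell(u,v)=\pair{\gN}{\tD v}_\Sigma\quad\text{for all }v\in V .
\end{equation}
Under Assumption~\ref{ass:unique}, there is exactly one solution, namely
\begin{equation}\label{eq:formula}
 \boxed{u=w+\opN\big(\pair{\gN}{\tD\bullet}_\Sigma-\ell(w,\bullet)\big),}
\end{equation}
and it satisfies
\begin{equation}\label{eq:dual}
 \boxed{\int_{\Omega_R}fu\dx
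 =\pair{\gN}{\tD\opN f}_\Sigma-\pair{\tN\opN f}{\gD}_\Sigma
 \qquad\text{for all }f\in L^2(\Omega_R).}
\end{equation}
\end{theorem}
\begin{proof}
Both~\eqref{eq:TP} and, by Lemma~\ref{lem:green},~\eqref{eq:weak}
imply~\eqref{eq:trunc} with $f=0$. For such $u$, the identity~\eqref{eq:green}
turns~\eqref{eq:weak} into
\[
 u-w\in V\qquad\text{and}\qquad
 \pair{\tN u-\gN}{\tD v}_\Sigma=0\quad\text{for all }v\in V .
\]
This means $\tC_\Sigma u-\bg\in\Xo$ by Lemma~\ref{lem:polar} with $z=u-w$.
Lemma~\ref{lem:newton} solves~\eqref{eq:weak} for $u-w$ and
gives~\eqref{eq:formula}. Finally, let $v\coloneqq\opN f$.
Then~\eqref{eq:weak}, the symmetry of $\ell$, the definition of $\opN$,
and~\eqref{eq:green} for $v$ tested with $w$ show
\begin{align*}
 \pair{\gN}{\tD v}_\Sigma&=\ell(v,u-w)+\ell(v,w)\\
 &=\int_{\Omega_R}f(u-w)\dx+\int_{\Omega_R}fw\dx+\pair{\tN v}{\gD}_\Sigma .
 \qedhere
\end{align*}
\end{proof}

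\section{Potential operators from a partition into two sets}\label{sec:pot}

The layer potentials of~\cite{GHS} turn out to be the solution operator of
Theorem~\ref{thm:formula} for a single interface. In this section, $\Omega=\R^n$,
and~\ref{C1}--\ref{C3} and Assumption~\ref{ass:unique} hold for this domain, as
in~\cite[Sec.~4.1]{GHS}. The partition consists of a Lipschitz set $G$ and
$G^{\mathrm{ext}}\coloneqq\R^n\setminus\overline G$, either of which may be the
unbounded one. Its skeleton is $\Gamma\coloneqq\partial G\subset B_R$.

\subsection{Single and double layer potential}

The potentials are defined in~\cite[Secs.~4.2--4.3]{GHS} by
$\opS\coloneqq\opN\gamma_{\rD,G}'$ and
$\opD\coloneqq\opN_{\mathrm{ext}}\gamma_{\rN,G}'$, where $\opN_{\mathrm{ext}}$ is
the transpose of $\opN|_{L^2(B_R)}$. Explicitly, for
$(\gD,\gN)\in\mathbf X(\Gamma)$, this means
$\opS\gN=\opN\pair{\gN}{\gamma_{\rD,G}\bullet}_\Gamma$ and
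\begin{equation}\label{eq:D}
 \int_{B_R}f\,\opD\gD\dx=\pair{\gamma_{\rN,G}\opN f}{\gD}_\Gamma
 \qquad\text{for all }f\in L^2(B_R).
\end{equation}
At most one function $\opD\gD\in L^2(B_R)$ satisfies~\eqref{eq:D}. The next proof
shows that it exists.

\begin{lemma}[layer potentials]\label{lem:pot}
For $\bg\in\mathbf X(\Gamma)$, the function $u=\opS\gN-\opD\gD$ is the unique
solution of~\eqref{eq:TP} with the datum $\bg$ for $G$ and the datum $0$ for
$G^{\mathrm{ext}}$. In particular,
\begin{equation}\label{eq:jump}
 \gamma_{\rD,G}u-\gamma_{\rD,G^{\mathrm{ext}}}u=\gD,\qquad
 \gamma_{\rN,G}u+\gamma_{\rN,G^{\mathrm{ext}}}u=\gN .
\end{equation}
\end{lemma}
\begin{proof}
Let $u$ be the solution from Theorem~\ref{thm:formula}, which is linear in $\bg$.
If $\gD=0$, then~\eqref{eq:formula} with $w=0$ reads $u=\opS\gN$. If $\gN=0$,
then~\eqref{eq:dual} is~\eqref{eq:D} for $-u$, so $u=-\opD\gD$. The
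jumps~\eqref{eq:jump} follow because the two Dirichlet components of an element of
the single-trace space agree and its two Neumann components add up to zero.
\end{proof}

\subsection{The Calder\'on operator}

The Calder\'on operator $\opC:\mathbf X(\Gamma)\to\mathbf X(\Gamma)$
of~\cite[Sec.~4.4]{GHS} maps $\bg$ to the averaged traces of $u=\opS\gN-\opD\gD$,
\[
 \opC\bg\coloneqq\tfrac12\big(\gamma_{\rD,G}u+\gamma_{\rD,G^{\mathrm{ext}}}u,\
 \gamma_{\rN,G}u-\gamma_{\rN,G^{\mathrm{ext}}}u\big).
\]
Call $z\in H^1(G\cap B_R)$ a \emph{solution in $G$} if it satisfies~\eqref{eq:pde}
in $G\cap B_R$ and, when $G$ is unbounded, $\partial_rz=\DtN z$ on $S_R$.

\begin{lemma}[Cauchy data of solutions]\label{lem:calderon}
An element $\bg\in\mathbf X(\Gamma)$ satisfies $(\opC-\tfrac12)\bg=0$ if and only
if $\bg=\tC_Gz$ for a solution $z$ in $G$. In this case,
$z=(\opS\gN-\opD\gD)|_G$.
\end{lemma}
\begin{proof}
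Let $u=\opS\gN-\opD\gD$. The jumps~\eqref{eq:jump} give
$(\opC-\tfrac12)\bg=\tC_Gu-\bg$. If this vanishes, take $z=u|_G$. Conversely, if
$\bg=\tC_Gz$, then the extension of $z$ by zero solves the transmission problem in
Lemma~\ref{lem:pot}. It equals $u$ by uniqueness, and hence $\tC_Gu=\bg$.
\end{proof}

\section{Stable skeleton formulation of the transmission problem}\label{sec:main}

The main theorem follows from Lemma~\ref{lem:calderon} on each subdomain and
Theorem~\ref{thm:formula} on the whole partition.

\subsection{The multi-trace and single-trace equations}

We return to a general partition of $\Omega$ with~\ref{C1}--\ref{C3}. As
in~\cite[Sec.~5.1]{GHS}, let $\opA_j$ and $p_j$, $j=0,\dots,J$, be any
coefficients on $\R^n$ that meet the hypotheses of Section~\ref{sec:pot} and
coincide with $\opA$ and $p$ on $\Omega_j$. They define the operators $\opS_j$,
$\opD_j$, and $\opC_j$ for $G=\Omega_j$. The symbols $\ell$, $\opN$, and $\CN$
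again refer to $\Omega$, $\opA$, and $p$.

Given $\bg=(\bg_j)_{j=0}^J\in\XX$, the multi-trace equation for
$\bu=(\bu_j)_{j=0}^J\in\XX$ with $\bu_j=(u_{\rD,j},u_{\rN,j})$ is
\begin{equation}\label{eq:MT}
 \boxed{(\opC_j-\tfrac12)\bu_j=0\quad\text{for }j=0,\dots,J,\qquad
 \bu-\bg\in\Xo .}
\end{equation}
The single-trace equation for $\bt=(\bt_j)_{j=0}^J\in\Xo$ is
\begin{equation}\label{eq:ST}
 \boxed{(\opC_j-\tfrac12)\bt_j=-(\opC_j-\tfrac12)\bg_j
 \quad\text{for }j=0,\dots,J .}
\end{equation}
Set $\underline\sigma(s)\coloneqq\min\{1,|s|\}$,
$\overline\sigma(s)\coloneqq1/\underline\sigma(s)$, and
$M\coloneqq\max\{a_{\max},p_{\max}\}$.

\begin{theorem}[{equivalence and stability, cf.~\cite[Thm.~5.1]{GHS}}]
\label{thm:main}
Let Assumption~\ref{ass:unique} hold. For every $\bg\in\XX$, the
problems~\eqref{eq:TP},~\eqref{eq:MT}, and~\eqref{eq:ST} have unique solutions
$u$, $\bu$, and $\bt$. With $\Cst\coloneqq\sqrt2\,M(1+\delta^{-1})$, they satisfy
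\begin{enumerate}[label=(\roman*)]
\item $u|_{\Omega_j}=(\opS_ju_{\rN,j}-\opD_ju_{\rD,j})|_{\Omega_j}$ for
$j=0,\dots,J$,
\item $\bu=\tC_\Sigma u$ and $\bt=\tC_\Sigma u-\bg$,
\item $\displaystyle\Cst^{-1}\underline\sigma(s)\|\bu\|_{\XX,s}\le\|u\|_s
 \le\Cst(1+\CN)\,\overline\sigma(s)\inf_{\bh\in\Xo}\|\bg-\bh\|_{\XX,s}$.
\end{enumerate}
Conversely, Assumption~\ref{ass:unique} holds if one of the three problems has
only the trivial solution for $\bg=0$.
\end{theorem}
\begin{proof}
\emph{Step 1} (equivalence and unique solvability).
Solutions in $\Omega_j$ and their Cauchy traces involve the coefficients on
$\Omega_j$ only. By Lemma~\ref{lem:calderon}, $\tC_\Sigma$ is therefore a
bijection from the solutions of~\eqref{eq:trunc} with $f=0$ onto
$\prod_j\ker(\opC_j-\tfrac12)$, and its inverse is given by~(i). Hence~(ii)
defines bijections between the solution sets of the three problems, whether or not
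Assumption~\ref{ass:unique} holds on $\Omega$. If it holds,
Theorem~\ref{thm:formula} shows that each set has exactly one element. The
converse follows from~\eqref{eq:weak} with $\bg=0$ and $w=0$.

\medskip\noindent
\emph{Step 2} (stability).
Given $\hD\in\prod_jH^{1/2}(\Gamma_j)$, let $w$ be its minimal extension
multiplied by $\chi$. By~\eqref{eq:cut}, $\tD w=\hD$ and $w$ vanishes on $S_R$, so
$\ell(w,\bullet)$ contains no DtN term. Thus~\eqref{eq:cut} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:lift}
 \|w\|_s\le\kappa\|\hD\|_{1/2,s},\qquad
 |\ell(w,v)|\le M\kappa\|\hD\|_{1/2,s}\|v\|_s\quad\text{for all }v\in H .
\end{equation}
Green's identity~\eqref{eq:green} reads $\pair{\tN u}{\hD}_\Sigma=\ell(w,u)$, and
so $\|\tN u\|_{-1/2,s}\le M\kappa\|u\|_s$. Since
$\|\tD v\|_{1/2,s}\le\|v\|_s$ for all $v\in H$ and $M,\kappa\ge1$, it follows that
\[
 \|\bu\|_{\XX,s}\le\sqrt2\,M\kappa\|u\|_s .
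\]
For $\hD=\gD$, the formula~\eqref{eq:formula} and~\eqref{eq:lift} yield
\begin{align*}
 \|u\|_s&\le\kappa\|\gD\|_{1/2,s}
  +\CN\big(\|\gN\|_{-1/2,s}+M\kappa\|\gD\|_{1/2,s}\big)\\
 &\le\sqrt2\,M\kappa\,(1+\CN)\|\bg\|_{\XX,s}.
\end{align*}
Problem~\eqref{eq:TP} does not change when $\bg$ is replaced by $\bg-\bh$ with
$\bh\in\Xo$. This and $\kappa\le(1+\delta^{-1})\overline\sigma(s)$ prove~(iii).
\end{proof}

\subsection{Comments on the stability estimate}

\begin{remark}[truncation and sharpness]
The middle norm in~(iii) is taken over $\Omega_R\setminus\Sigma$, and $\Cst$
depends on $R$ through $\delta$. The statement of~\cite[Thm.~5.1]{GHS} prints
$\Omega\setminus\Sigma$ and does not list $R$, but its proof bounds the truncated
norm with a constant that depends on a cut-off in $B_R$. The following example
shows that this is how the statement must be read.

Take $n=3$, $\opA=\mathbb I$, $p=1$, $\Omega=\{r>1\}$,
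$\Gamma_\rD=\partial\Omega$, $J=1$, $\Omega_1=\{1<r<2\}$, and $R=2+\delta$. The
data $\gD=(1,1)$ and $\gN=0$ produce $u=\exp(-s(r-1))/r$, which is not in
$L^2(\Omega)$ if $\Re s=0$. Testing $\tN u$ with the traces of the indicator
function of $\Omega_0$ gives
\[
 \|\bu\|_{\XX,s}\ge
 \frac{4\pi\,|(1+2s)\exp(-s)|}{|s|\,|\Omega_0\cap B_R|^{1/2}} .
\]
This is unbounded as $\delta\to0$ while $\|u\|_s$ stays bounded, so the constant
must depend on $\delta$. Now fix $\delta$ and let $s\to0$ through positive
numbers. Then $\CN\le1$, because $\ell(v,\overline v)-\|v\|_s^2$ is the energy of
$\opE v$. Moreover, $\|u\|_s$ has a positive limit and
$\|\bg\|_{\XX,s}\le s|\Omega_R|^{1/2}$. The powers of $\underline\sigma(s)$ and
$\overline\sigma(s)$ in~(iii) are therefore both optimal.
\end{remark}

\begin{remark}[absorbing media]
For $\Re s>0$, \cite[Rem.~3.9]{GHS} also admits $R=\infty$, with solutions in
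$H^1(\Omega\setminus\Sigma)$ and without~\ref{C3}. The proof above applies with
$\chi=1$, $\kappa=1$, and no terms on $S_R$. Lemma~\ref{lem:newton} then follows
from the Lax--Milgram lemma, because
$\Re(\overline s\,\ell(v,\overline v))\ge
\min\{a_{\min},p_{\min}\}\Re(s)\|v\|_s^2$. In this case, (iii) holds over all of
$\Omega\setminus\Sigma$ with $\Cst=\sqrt2\,M$ and without the factors
$\underline\sigma(s)$ and $\overline\sigma(s)$.
\end{remark}

\end{document}
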